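\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\DB}[1]{\underline{\Omega}^0_{#1}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[A Resolution-Free Characterization]{A Resolution-Free Characterization of Du Bois and Rational Singularities}
\author{Claude}
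\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a reduced algebra of finite type over a field of characteristic zero. We prove that $R$ has Du Bois singularities if and only if, for every finite sequence $f$ in $R$, each Koszul cocycle of degree $i\geq 1$ with coefficients $o(|f|^i)$ is a coboundary. The same statement with $O(|f|^i)$ characterizes rational singularities. No normality or Cohen-Macaulay hypothesis is needed. In top degree the second condition is the Brian\c{c}on-Skoda containment. We show that the other degrees cannot be omitted, by constructing a normal local ring which is not Cohen-Macaulay but in which the Brian\c{c}on-Skoda theorem holds for every ideal.
\end{abstract}
\maketitle

\section{Introduction and Background}

Du Bois singularities were defined by means of hyperresolutions \cite{DB}. Schwede \cite{Sch} showed that one log resolution of a smooth ambient variety is enough, which made the definition look like that of rational singularities. The purpose of this paper is to remove the remaining resolution from both definitions, together with the embedding and the derived category. What is left is a statement about solving linear equations in the ring itself.

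Let $f=(f_1,\dots,f_n)$ generate an ideal $J$ in a ring $R$, and regard $f$ as an element of $R^n$. An element $z\in\bigwedge^iR^n$ is a \emph{cocycle} if $f\wedge z=0$, and a \emph{coboundary} if $z=f\wedge w$ for some $w$. We call $z$ \emph{bounded} if its coefficients lie in the integral closure $\overline{J^i}$, and \emph{small} if each coefficient $g$ satisfies $g^m\in J^{im+1}$ for some $m\geq1$. On a complex variety these conditions mean that
\[
|z|=O(|f|^i)\qquad\text{and}\qquad |z|=o(|f|^i)
\]
near the zeros of $f$. Our main result is the following.

\medskip\noindent
\textsc{Theorem \ref{Main}.}
{\it Let $R$ be a reduced ring essentially of finite type over a field of characteristic zero.
\begin{itemize}
\item[(1)] $R$ has Du Bois singularities if and only if every small cocycle of positive degree is a coboundary.
\item[(2)] $R$ has rational singularities if and only if every bounded cocycle of positive degree is a coboundary.
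\end{itemize}
In both cases it is enough to test systems of parameters of the local rings $R_\fp$.}
\medskip

For $n=1$ these are familiar descriptions of seminormality and normality. So Du Bois and rational singularities are obtained from those two notions by passing from one function to several. The implication from rational to Du Bois \cite{Kov} becomes the statement that a small cocycle is bounded.

The closest earlier work concerns the top degree $i=n$, where condition (2) reads $\overline{J^n}\subseteq J$. This is the theorem of Brian\c{c}on and Skoda \cite{BS}. Lipman and Teissier \cite{LT} related it to pseudo-rationality through top local cohomology; see also \cite{HV}. Ma, McDonald, R.G.\ and Schwede \cite{MMRS} proved $\overline{J^{n+k-1}}\subseteq J^k$ for pseudo-rational rings and $\overline{J^{n+k}}\subseteq J^k$ for Du Bois rings. Their method, an exact Koszul-type complex on a blow-up (compare \cite[9.6]{Laz}), also gives the ``only if'' halves of Theorem \ref{Main}. The main content of the theorem is the two converses, for arbitrary singular locus and arbitrary depth.

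One could hope that the top degree alone characterizes rational singularities. It does not.

\medskip\noindent
\textsc{Theorem \ref{Counterexample}.}
{\it There is a six-dimensional normal isolated complex singularity, whose local ring is not Cohen-Macaulay, such that $\overline{J^{n+k-1}}\subseteq J^k$ for all $k\geq1$ and every ideal $J$ generated by $n$ elements.}
\medskip

The difficulty in proving the converses is that a system of parameters only sees modifications centered at one point, and these do not resolve a non-isolated singularity. Schwede asked whether there is a good modification that leaves the rational locus untouched \cite[Question 6.3]{Sch}. We do not construct one. We show instead that a direct limit of modifications has the cohomology that a good one would have. The following special case of Theorem \ref{Limit} extends the main theorem of \cite{Sch}, which is the case $\Sigma=X$.

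\medskip\noindent
\textsc{Corollary \ref{LimitDB}.}
{\it Let $X$ be a proper reduced closed subscheme of a smooth affine variety $S$, and let $\Sigma\subseteq X$ be a closed set outside of which $X$ is Du Bois. Then $\bH^j(X,\DB{X})=\varinjlim H^j(X',\O_{X'})$, where $X'$ runs over the reduced pre-images of $X$ in the projective log resolutions of $\Sigma\subset S$ that are isomorphisms outside $\Sigma$.}
\medskip

The criterion is free of resolutions, but its proof is not: it uses \cite{Sch} and two consequences of Hodge theory, recalled in Section \ref{Known}. We make no progress on the conjecture that Du Bois singularities have dense $F$-injective type.

Unless stated otherwise, schemes are separated and essentially of finite type over a field of characteristic zero. Results quoted for complex varieties are used in this generality by spreading out and flat base change. We write snc for simple normal crossings.

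\section{Growth Conditions and Koszul Complexes}

In this section $R$ is any commutative ring.

\begin{definition}
For an ideal $J\subseteq R$ and $i\geq1$, put
\[
J_{\geq i}=\overline{J^i},\qquad J_{>i}=\{g\in R: g^m\in J^{im+1}\text{ for some }m\geq1\}.
\]
For $f=(f_1,\dots,f_n)$ generating $J$, let $K^\bullet(f)$ be the complex with $K^i(f)=\bigwedge^iR^n$ and differential $f\wedge-$. An element of $K^i(f)$ is \emph{bounded} if its coefficients lie in $J_{\geq i}$, and \emph{small} if they lie in $J_{>i}$.

We say that $R$ has \emph{property} (O), respectively \emph{property} (o), if for all $f$ and all $i\geq1$ every bounded, respectively small, cocycle in $K^i(f)$ is a coboundary.
\end{definition}

The set $J_{>1}$ is the ideal $J_>$ studied in \cite{GV}. We write $f^N$ for $(f_1^N,\dots,f_n^N)$; it generates a reduction of $J^N$.

\begin{lemma}\label{Basic}
\begin{itemize}
\item[]
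\item[(i)] $J_{>i}\subseteq J_{\geq i}$, so property {\rm(O)} implies property {\rm(o)}.
\item[(ii)] If $J'$ is a reduction of $J^N$, then $J_{\geq Ni}\subseteq J'_{\geq i}$ and $J_{>Ni}\subseteq J'_{>i}$.
\item[(iii)] Properties {\rm(O)} and {\rm(o)} pass to localizations.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The relation $g^m\in(J^i)^m$ is an equation of integral dependence.

(ii) The first inclusion is standard. For the second, choose $c$ with $J^{N(r+c)}\subseteq J'^{\,r}$ for all $r$. If $g^m\in J^{Nim+1}$ and $M=mN(c+1)$, then $g^M\in J^{N(iM+c+1)}\subseteq J'^{\,iM+1}$.

(iii) Multiplying $f$ by a unit changes neither the cocycles nor the coboundaries, so we may assume that $f$ comes from $R$. The cocycle condition and the growth conditions are witnessed by finitely many equations. Hence they hold in $R$ for a suitable unit multiple of the given cocycle.
\end{proof}

\begin{remark}
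Let $R$ be the coordinate ring of a complex variety. Pull back to a resolution on which $J$ is locally generated by one function $h$. Then $g\in J_{\geq i}$ if and only if $g/h^i$ is regular, and $g\in J_{>i}$ if and only if in addition $g/h^i$ vanishes wherever $h$ does. By properness, these are the conditions $|g|=O(|f|^i)$ and $|g|=o(|f|^i)$. We will not use this interpretation.
\end{remark}

\begin{remark}
In $k[t^2,t^3]$, the element $t^3$ is small for $f=(t^2)$ and is not a multiple of $t^2$. In $k[x,y,z]/(x^2+y^3+z^7)$, give the variables weights $21,14,6$ and take $f=(y^3,z^7)$, whose entries have weight $42$. Then $xy^2z^6$ has weight $85>2\cdot42$, so it is a small cocycle of degree two, and it is not in $(y^3,z^7)$. By Theorem \ref{Main}, each of these computations certifies that the ring is not Du Bois.
\end{remark}

\section{Known Results on Du Bois and Rational Singularities}\label{Known}

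A reduced scheme $X$ carries a complex $\DB{X}\in D^b_{\mathrm{coh}}(X)$ and a map $\O_X\to\DB{X}$, both functorial in $X$. It is \emph{Du Bois} if this map is a quasi-isomorphism. Snc divisors and rational singularities are Du Bois \cite{DB,Kov}. We will use the following three theorems.

\begin{theorem}[{\cite[4.2, 4.3, 4.9]{Sch}}]\label{Schwede}
Let $X$ be a proper reduced closed subscheme of a regular integral scheme $S$.
\begin{itemize}
\item[(i)] Let $\pi:T\to S$ be projective, with $T$ regular and integral, and an isomorphism outside $X$. Suppose that the reduced pre-image $E$ of $X$ is an snc divisor. Then the natural map $\DB{X}\to R\pi_*\O_E$ is a quasi-isomorphism.
\item[(ii)] For every nonzero ideal $\fa\subseteq\O_S$, there is a simultaneous log resolution of $\cI_X$ and $\fa$ for which the conclusion of {\rm(i)} holds.
\item[(iii)] Let $x$ be an isolated singular point of a Du Bois variety $Z$. Let $\mu:W\to Z$ be a log resolution of $x$ that is an isomorphism outside $x$, with reduced fiber $F$. Then $R\mu_*\O_W(-F)\simeq\fm_x$.
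\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[3.3]{KS}}]\label{Surjective}
If $X$ is the spectrum of a reduced local ring $(R,\fm)$, then $H^i_\fm(R)\to\bH^i_\fm(\DB{X})$ is surjective for every $i$.
\end{theorem}

The third is the extension of Koll\'ar's torsion-freeness theorem due to Ambro and Fujino. A \emph{stratum} of an snc divisor is an irreducible component of an intersection of one or more of its components.

\begin{theorem}[{\cite[3.2]{Amb}, \cite[Chapter 5]{Fuj}}]\label{TorsionFree}
Let $E$ be an snc divisor in a regular scheme and $\rho:E\to X$ a projective morphism. Every associated point of $R^j\rho_*\omega_E$ is the image of the generic point of a stratum of $E$.
\end{theorem}

We also use two standard facts. By Kempf's criterion \cite[5.12]{KM}, a normal scheme $X$ with resolution $\mu:W\to X$ has rational singularities if and only if it is Cohen-Macaulay and $\mu_*\omega_W=\omega_X$. Second, a projective birational morphism from an integral scheme onto a regular quasi-projective one is the blow-up of an ideal that is trivial wherever the morphism is an isomorphism \cite[II, Exercise 7.11(c)]{Har}.

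\section{Blowing Up Only Over the Non-Du Bois Locus}\label{Models}

Throughout this section $S$ is regular, integral and affine, and $X\subsetneq S$ is a reduced closed subscheme. We fix a closed subset $\Sigma\subseteq X$, with ideal $\fc\subseteq\O_S$, and assume that $U=X\setminus\Sigma$ is Du Bois. We also fix a projective log resolution of $X$ in $S$ that is an isomorphism outside $X$. Let $T^\circ$ be its part over $S\setminus\Sigma$, and let $E^\circ\subset T^\circ$ be the reduced pre-image of $U$.

\begin{definition}
A \emph{model} is a pair of projective birational morphisms $T'\xrightarrow{\pi}S'\to S$ of regular integral schemes such that:
\begin{itemize}
\item[(a)] over $S\setminus\Sigma$, the map $S'\to S$ is an isomorphism and $T'$ equals $T^\circ$;
\item[(b)] $\fc\O_{S'}$ is invertible and its reduced zero set $F$ is an snc divisor;
\item[(c)] the reduced pre-image of $X$ in $T'$ is an snc divisor.
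\end{itemize}
\end{definition}

Resolutions can be chosen to preserve the locus where a pair is already snc \cite[10.45]{Kol}. Hence models exist and form a directed set under domination. Moreover, any ideal on $S'$ that is trivial outside $F$ becomes invertible on the base of some dominating model.

We attach reduced subschemes $X'\subset S'$ and $E'\subset T'$ to each model in one of two ways.
\begin{itemize}
\item In the \emph{total case}, $X'$ and $E'$ are the pre-images of $X$.
\item In the \emph{strict case}, $X'$ and $E'$ are the closures of $U$ and $E^\circ$.
\end{itemize}
The next two results hold in either case. Note that $E'$ is an snc divisor mapping onto $X'$, so
\[
\pi_*\O_{T'}(-E')=\cI_{X'}.
\]
Since $U$ is Du Bois, Theorem \ref{Schwede}(i) shows that $R^j\pi_*\O_{T'}(-E')$ is supported on $F$ for $j\geq1$. The key point is that these sheaves can be killed without modifying anything outside $\Sigma$.

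\begin{lemma}\label{Killing}
Every model $\pi_1:T_1\to S_1$ is dominated by a model $\pi_2:T_2\to S_2$, with induced map $\sigma:S_2\to S_1$, such that the pullback map
\[
\sigma^{-1}R^j\pi_{1*}\O_{T_1}(-E_1)\longrightarrow R^j\pi_{2*}\O_{T_2}(-E_2)
\]
is zero for all $j\geq1$.
\end{lemma}
\begin{proof}
Choose $k$ so that $\fc^k$ annihilates $R^j\pi_{1*}\O_{T_1}(-E_1)$ for all $j\geq1$. Write $\pi_1$ as the blow-up of an ideal $I$ whose zero set lies over $X$. The zero set of $I\O_{T_1}$ is contained in the union of $E_1$ and the pre-image of $\Sigma$. So there is an $m\geq1$ with
\begin{equation}\label{Null}
\bigl(\fc\cdot\O_{T_1}(-E_1)\bigr)^m\subseteq I\O_{T_1}.
\end{equation}
Put $N=m(k+2)$, and choose a dominating model such that $I\O_{S_2}+\fc^N\O_{S_2}$ is invertible. Let $\rho:T_2\to T_1$ be the induced map. It sends $E_2$ into $E_1$.

Fix a point $y\in S_2$. Let $V_1$ be any affine neighborhood of $\sigma(y)$ on which $\fc\O_{S_1}$ is generated by one function $t$, and let
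\[
\alpha\in H^j\bigl(\pi_1^{-1}V_1,\O_{T_1}(-E_1)\bigr),\qquad j\geq1.
\]
We must show that $\rho^*\alpha$ vanishes over a neighborhood of $y$. If a sum of two ideals in a local ring is principal, it equals one of them. Hence $y$ has an affine neighborhood $V\subseteq\sigma^{-1}V_1$ on which one of the following holds.

\emph{Case 1: $I\O_V$ is invertible.} Then $V\to S_1$ lifts to a map $\lambda:V\to T_1$, and $\rho=\lambda\circ\pi_2$ on $\pi_2^{-1}V$. Pullback by $\lambda$ sends $\O_{T_1}(-E_1)$ into $\pi_{2*}\O_{T_2}(-E_2)|_V=\cI_{X_2}|_V$. Therefore the restriction of $\rho^*\alpha$ to $\pi_2^{-1}V$ comes from $H^j(V,\cI_{X_2})=0$.

\emph{Case 2: $I\O_V\subseteq t^N\O_V$.} Let $s$ be a local section of $\O_{T_1}(-E_1)$. By \eqref{Null}, on $\pi_2^{-1}V$ the function $(t\rho^*s)^m$ is divisible by $t^N$. Thus $(\rho^*s/t^{k+1})^m$ is regular, and by normality so is $\rho^*s/t^{k+1}$. It follows that $\rho^*s/t^k$ is regular and vanishes wherever $t$ does. It also vanishes on the components of $E_2$ on which $t$ is not identically zero, because $\rho^*s$ does. So $s\mapsto\rho^*s/t^k$ defines a map of sheaves
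\[
\psi:\rho^{-1}\O_{T_1}(-E_1)\longrightarrow\O_{T_2}(-E_2)
\]
on $\pi_2^{-1}V$. There $\rho^*\alpha=\psi(t^k\alpha)=0$.
\end{proof}

For a closed subset $Z\subseteq S$ and a scheme over $S$, we write $H^j_Z$ for cohomology with supports in the pre-image of $Z$.

\begin{theorem}\label{Limit}
In both the total and the strict case, for every closed $Z\subseteq S$ and every $j$, the map
\[
\varinjlim H^j_Z(X',\O_{X'})\longrightarrow\varinjlim H^j_Z(E',\O_{E'})
\]
is an isomorphism. The limits are taken over all models.
\end{theorem}
\begin{proof}
The Leray spectral sequences
\[
H^a_Z\bigl(S',R^b\pi_*\O_{T'}(-E')\bigr)\Longrightarrow H^{a+b}_Z\bigl(T',\O_{T'}(-E')\bigr)
\]
form a direct system. By Lemma \ref{Killing}, the rows $b\geq1$ vanish in the limit. Hence
\[
\varinjlim H^j_Z(S',\cI_{X'})\cong\varinjlim H^j_Z\bigl(T',\O_{T'}(-E')\bigr).
\]
We also have $H^j_Z(S',\O_{S'})\cong H^j_Z(T',\O_{T'})$, since $S'$ and $T'$ are regular. Now apply the five lemma.
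\end{proof}

\begin{corollary}\label{LimitDB}
In the total case, $\varinjlim H^j_Z(X',\O_{X'})\cong\bH^j_Z(X,\DB{X})$, compatibly with the natural maps from $H^j_Z(X,\O_X)$.
\end{corollary}
\begin{proof}
By Theorem \ref{Schwede}(i), $\bH^j_Z(X,\DB{X})\to H^j_Z(E',\O_{E'})$ is an isomorphism for every model.
\end{proof}

\begin{remark}
Corollary \ref{LimitDB} is close in spirit to the Milnor excision theorems of \cite{BM,EHIK}, applied to a relative Riemann-Zariski space. We use the strict case to treat rational singularities.
\end{remark}

\section{A Resolution-Free Characterization}

We start with the implications that follow the method of \cite{MMRS}. They rest on one observation. If sections $f_1,\dots,f_n$ generate an invertible sheaf $L$, then the complex
\begin{equation}\label{Exact}
0\to\O\to L^{\oplus n}\to\cdots\to(L^i)^{\oplus\binom ni}\to\cdots\to L^n\to0
\end{equation}
with differential $f\wedge-$ is locally split exact.

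\begin{proposition}\label{Forward}
A ring with rational singularities has property {\rm(O)}, and a ring with Du Bois singularities has property {\rm(o)}.
\end{proposition}
\begin{proof}
Let $X=\Spec R$, and let $z\in K^i(f)$ be a cocycle with $i\geq1$.

Suppose that $X$ has rational singularities and $z$ is bounded. We may assume that $X$ is integral. If $J=0$ then $z=0$, so assume $J\neq0$. Take a resolution $W$ on which $L=J\O_W$ is invertible. Then \eqref{Exact} is an exact subcomplex of $K^\bullet(f)\otimes\O_W$, and $z$ is a global cocycle of this subcomplex. So the class of $z$ vanishes in
\[
\bH^i(W,K^\bullet(f)\otimes\O_W)=H^i\bigl(K^\bullet(f)\otimes R\Gamma(W,\O_W)\bigr)=H^i(K^\bullet(f)).
\]

Now suppose that $X$ is Du Bois and $z$ is small. Again we may assume $J\neq0$. Embed $X$ as a proper closed subscheme of a regular integral affine scheme $S$. Lift the $f_a$ to $S$, and let $\fa$ be the ideal that the lifts generate. Take $\pi:T\to S$ and $E$ as in Theorem \ref{Schwede}(ii), so that $R\Gamma(E,\O_E)=R$. Write $\fa\O_T=\O_T(-D)$ and $G=D_{\mathrm{red}}$. Let $B$ be the union of the components of $E$ that are not contained in $G$.

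For $l\geq0$, let $\mathcal F^l$ be the image of $\O_T(-lD-G)$ in $\O_E$. Then
\[
\mathcal F^l=\O_T(-lD-G)/\O_T(-lD-G-B)=\O_T(-lD-G)|_B.
\]
So the sheaves $K^l(f)\otimes\mathcal F^l$ form a subcomplex of $K^\bullet(f)\otimes\O_E$. This subcomplex is exact, because it is \eqref{Exact} tensored with $\O_T(-G)|_B$. As before, it remains to show that every $g\in J_{>i}$ pulls back to a section of $\mathcal F^i$.

At a generic point of $G\cap B$, the local ring of $B$ is a discrete valuation ring in which $G$ is cut out by a uniformizer. The relation $g^m\in J^{im+1}$ shows that the order of $g$ there is greater than that of $iD$. Since $B$ is Cohen-Macaulay, the divisor $(iD+G)|_B$ has no embedded points. Hence $g|_B$ is a section of $\O_T(-iD-G)|_B$. Lift it locally to a section $h$ of $\O_T(-iD-G)$. Both $g$ and $h$ vanish on the components of $E$ contained in $G$. Thus $g=h$ on all of $E$.
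\end{proof}

For the converses, we turn cohomology classes on a blow-up into Koszul cocycles. In top degree this device goes back to \cite{LT}. Let $f$ be a system of parameters of a local ring $(R,\fm)$, and write $f_A=\prod_{a\in A}f_a$. Recall that the standard map $H^i(K^\bullet(f^N))\to H^i_\fm(R)$ sends $(z_A)_{|A|=i}$ to the class of the \v{C}ech cocycle $(z_A/f_A^N)$.

\begin{lemma}\label{Cech}
Let $(R,\fm)$ be a reduced local ring of dimension $d\geq1$, with punctured spectrum $U$. Let $Y$ be the blow-up of an $\fm$-primary ideal $\fa$, and let $\mathcal N$ be the radical of $\fa\O_Y$. Let $1\leq i\leq d$, and let $\eta$ be the image of a class $\alpha$ under
\[
H^{i-1}(Y,\O_Y)\to H^{i-1}(U,\O_U)\to H^i_\fm(R).
\]
Then $\eta$ is the class of a bounded cocycle on a system of parameters. If $\alpha$ comes from $H^{i-1}(Y,\mathcal N)$, this cocycle can be chosen to be small.
\end{lemma}
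\begin{proof}
The residue field is infinite, so $\fa$ has a reduction generated by a system of parameters $f_1,\dots,f_d$. These elements generate the ample invertible sheaf $L=\fa\O_Y$. The open sets $Y_a$ on which $f_a$ generates $L$ form an affine cover of $Y$, and $Y_a\cap U=\Spec R_{f_a}$.

Let $\mathcal G$ be $\O_Y$ in the first case and $\mathcal N$ in the second. Represent $\alpha$ by a \v{C}ech cocycle $(\alpha_A)_{|A|=i}$ with values in $\mathcal G$. We have $\Gamma(Y,L^r)=\fa^r$ for $r\gg0$. So for $N\gg0$ we can write
\[
\alpha_A=z_A/f_A^N,\qquad z_A\in\Gamma(Y,\mathcal G\cdot L^{Ni})\subseteq\fa^{Ni}.
\]
For $|B|=i+1$, the coefficient of $f^N\wedge z$ indexed by $B$ vanishes in $R_{f_B}$. Replacing $N$ by $N+M$ and $z_A$ by $f_A^Mz_A$ multiplies this coefficient by $f_B^M$. Hence we may assume that $z$ is a cocycle in $K^i(f^N)$. Up to sign, its class in $H^i_\fm(R)$ is $\eta$.

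The sequence $f^N$ generates a reduction of $\fa^N$, so $z$ is bounded by Lemma \ref{Basic}(ii). If $\mathcal G=\mathcal N$, choose $m$ with $\mathcal N^m\subseteq L$. Then $z_A^m\in\Gamma(Y,L^{Nim+1})=\fa^{Nim+1}$, and $z$ is small by the same lemma.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{Main}
Let $R$ be a reduced ring essentially of finite type over a field of characteristic zero. The following are equivalent:
\begin{itemize}
\item[(a)] $R$ has Du Bois singularities;
\item[(b)] $R$ has property {\rm(o)};
\item[(c)] for every prime $\fp$ and every system of parameters $f$ of $R_\fp$, every small cocycle of positive degree in $K^\bullet(f)$ is a coboundary.
\end{itemize}
The same holds with ``rational'', ``{\rm(O)}'' and ``bounded'' in place of ``Du Bois'', ``{\rm(o)}'' and ``small''.
\end{theorem}
\begin{proof}
In both versions, (a) implies (b) by Proposition \ref{Forward}, and (b) implies (c) by Lemma \ref{Basic}(iii). Suppose that (c) holds and (a) fails. Localize at a generic point of the closed set where (a) fails. Then $(R,\fm)$ is local of dimension $d\geq1$, and its punctured spectrum $U$ is Du Bois, respectively has rational singularities. In either case $U$ is Du Bois, and $H^0_\fm(R)=0$.

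Let $x$ be the closed point of $X=\Spec R$. Embed $X$ in the spectrum $S$ of a regular local ring of dimension greater than $d$. We apply Section \ref{Models} with $\Sigma=Z=\{x\}$. For each model, $S'\to S$ is the blow-up of an ideal cosupported at $x$. So the closure of $U$ in $S'$ is the blow-up of $X$ along an $\fm$-primary ideal.

We will use the following remark. Let $X'\to X$ be a morphism that is an isomorphism over $U$, and let $i\geq1$. Every $\eta\in H^i_\fm(R)$ is the image of some $\beta\in H^{i-1}(U,\O_U)$. If $\eta$ maps to zero in $H^i_x(X',\O_{X'})$, then $\beta$ extends to a class in $H^{i-1}(X',\O_{X'})$, by the long exact sequence of local cohomology.

\medskip
\emph{The Du Bois case.} Let $\eta$ be in the kernel of $H^i_\fm(R)\to\bH^i_\fm(\DB{X})$, where $1\leq i\leq d$. By Corollary \ref{LimitDB}, $\eta$ maps to zero on the reduced pre-image $X'$ of $X$ in some model. So $\eta$ comes from a class $\alpha\in H^{i-1}(X',\O_{X'})$.

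The reduced fiber $F\subset S'$ is a closed subscheme of $X'$. Theorem \ref{Schwede}(i), applied to $\{x\}\subset S$, gives $R\Gamma(F,\O_F)=R/\fm$. If $i\geq2$, it follows that $\alpha|_F=0$. If $i=1$, we arrange this by subtracting an element of $R$ from $\alpha$, which does not change $\eta$. Thus $\alpha$ comes from the cohomology of the ideal of $F$ in $X'$.

Now restrict to the closure $Y\subseteq X'$ of $U$. The ideal of $F$ maps into the ideal $\mathcal N$ of Lemma \ref{Cech}. That lemma shows that $\eta$ is the class of a small cocycle on a system of parameters, so $\eta=0$ by (c).

Together with Theorem \ref{Surjective}, this shows that $H^i_\fm(R)\to\bH^i_\fm(\DB{X})$ is bijective for all $i$. The cone $Q$ of $\O_X\to\DB{X}$ is supported at $x$, so $Q\simeq R\Gamma_\fm Q\simeq0$. Hence $X$ is Du Bois, a contradiction.

\medskip
\emph{The rational case.} By the remark above, Lemma \ref{Cech} and (c), the map
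\begin{equation}\label{Inj}
H^i_\fm(R)\longrightarrow H^i_x(Y,\O_Y)
\end{equation}
is injective for all $i$, whenever $Y$ is the blow-up of an $\fm$-primary ideal. We verify Kempf's criterion in three steps.

\emph{Step 1: $R$ is normal.} Let $g$ belong to the normalization of $R$. Since $U$ is normal, there is a system of parameters $f$ with $gf_a\in R$ for all $a$. Each $gf_a$ is integral over $(f_a)$, so $(gf_1,\dots,gf_d)$ is a bounded cocycle of degree one. By (c), there is an $r\in R$ with $(g-r)f_a=0$ for all $a$. Thus $g=r$ on the dense open set $U$, and $g\in R$.

\emph{Step 2: $R$ is Cohen-Macaulay.} Take any model, and let $\rho:E'\to X$ be as in the strict case. The pre-image of $x$ in $T'$ is a divisor. It has no component in common with $E'$, and their union is snc. Therefore no stratum of $E'$ maps to $x$. By Theorem \ref{TorsionFree}, no $R^j\rho_*\omega_{E'}$ has a nonzero section supported at $x$.

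Put $M=R\rho_*\O_{E'}$, and let $M^\vee$ be its Grothendieck dual with respect to the normalized dualizing complex of $R$. Then $M^\vee$ is a shift of $R\rho_*\omega_{E'}$. By Theorem \ref{Schwede}(i), $M|_U\simeq\O_U$. Since $U$ is integral and Cohen-Macaulay, $h^{-i}(M^\vee)$ is supported at $x$ for $i\neq d$, and is therefore zero. By local duality, $H^i_x(E',\O_{E'})=0$ for $i<d$.

Theorem \ref{Limit}, in the strict case, now gives $\varinjlim H^i_x(X',\O_{X'})=0$ for $i<d$. Each $X'$ is the blow-up of an $\fm$-primary ideal, so the injectivity of \eqref{Inj} forces $H^i_\fm(R)=0$ for $i<d$.

\emph{Step 3: sections of $\omega_X$ are regular on a resolution $W$.} Let $P\subset W$ be a prime divisor, with valuation $v$. If $P$ does not map to $x$, the sections are regular along $P$ because $U$ has rational singularities. Suppose that $P$ maps to $x$.

Choose $a_l,b_l\in R$, for $1\leq l\leq d-1$, such that the residues of the $a_l/b_l$ form a transcendence basis of the function field of $P$ over $R/\fm$. Take $N>v(b_l)$ for all $l$, and let $Y$ be the normalized blow-up of
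\[
\fa=\fm\prod_l\bigl((a_l,b_l)+\fm^N\bigr).
\]
The functions $a_l/b_l$ are regular at the center of $v$ on $Y$, so this center is a divisor. Also, $Y$ is the blow-up of the $\fm$-primary ideal $\overline{\fa^r}$ for suitable $r$. The dual of the injection \eqref{Inj} for $i=d$ is a surjection $\Gamma(Y,\omega_Y)\to\Gamma(X,\omega_X)$. Hence every section of $\omega_X$ is regular along $P$.

By Kempf's criterion $X$ has rational singularities, a contradiction.
\end{proof}

\section{Applications}

In a Cohen-Macaulay local ring, the Koszul complex of a system of parameters is exact below the top degree. So Theorem \ref{Main} reduces to a containment of ideals.

\begin{corollary}\label{CM}
A reduced Cohen-Macaulay ring $R$ is Du Bois if and only if $J_{>d}\subseteq J$ for every prime $\fp$ of height $d\geq1$ and every parameter ideal $J$ of $R_\fp$.
\end{corollary}

Properties (O) and (o) make sense for all rings and involve only linear equations. This gives descent with no finiteness assumption on the target. The next statement contains Boutot's theorem \cite{Bou}, and its Du Bois analogue for pure maps of finite type algebras, which is due to Godfrey and Murayama \cite{GM}.

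\begin{corollary}
The class of rings with property {\rm(o)} is closed under products, filtered colimits and pure subrings. In particular, if $R$ is as in Theorem \ref{Main} and has a pure map to any ring with property {\rm(o)}, then $R$ is Du Bois. The same holds for property {\rm(O)} and rational singularities.
\end{corollary}
\begin{proof}
Ring maps preserve small cocycles and bounded cocycles. In a product, solve $f\wedge w=z$ in each factor. In a filtered colimit, the finitely many equations witnessing the hypotheses on $z$ hold at some finite stage. Finally, a linear system that is solvable in a pure extension of a ring is solvable in the ring.
\end{proof}

Property (o) also has a direct relation with Frobenius.

\begin{proposition}\label{Fpure}
A Noetherian $F$-pure ring of characteristic $p>0$ has property {\rm(o)}.
\end{proposition}
\begin{proof}
Let $Y$ be the blow-up of $J=(f)$, and let $L=J\O_Y$. Choose $r$ with $R\Gamma(Y,L^s)=J^s$ for all $s\geq r$. For $q=p^e$, form \eqref{Exact} with the sections $f^q$ of $L^q$, twist by $L^r$, and take global sections. This shows that the subcomplex of $K^\bullet(f^q)$ with terms $J^{r+ql}K^l(f^q)$ is exact.

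Let $z\in K^i(f)$ be a small cocycle. If a coefficient $g$ satisfies $g^m\in J^{im+1}$, then $g^q\in J^{(im+1)\lfloor q/m\rfloor}\subseteq J^{r+qi}$ for $q\gg0$. So the linear system $f\wedge w=z$ becomes solvable after applying an iterate of Frobenius. By purity it is solvable.
\end{proof}

By generic freeness, a small cocycle that is not a coboundary keeps both properties on a general reduction modulo $p$. So Proposition \ref{Fpure} and Theorem \ref{Main} recover the fact that dense $F$-pure type implies Du Bois, a case of \cite{SchF}.

We turn to the Brian\c{c}on-Skoda theorem. For an isolated Du Bois singularity, the obstruction to the sharp exponent lies in a single cohomology group. The complex used in the proof is that of \cite{MMRS}.

\begin{proposition}\label{SharpBS}
Let $(R,\fm)$ be the local ring of a normal isolated Du Bois complex singularity. Let $0\neq J\subseteq\fm$ be generated by $n\geq2$ elements. Let $Y$ be the normalized blow-up of $J$ and $W\to Y$ a resolution. If
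\[
H^{n-1}(Y,\O_Y)\longrightarrow H^{n-1}(W,\O_W)
\]
is zero, then $\overline{J^{n+k-1}}\subseteq\fm J^k$ for all $k\geq1$.
\end{proposition}
\begin{proof}
The hypothesis does not depend on the choice of $W$. Take a log resolution $W_0$ as in Theorem \ref{Schwede}(iii), with reduced fiber $F_0$. Apply Theorem \ref{Schwede}(ii) to $F_0\subset W_0$ and the ideal $J\O_{W_0}$. This gives $W\to W_0$, with reduced fiber $F$, such that $L=J\O_W$ is invertible and
\[
R\Gamma(W,\O_W(-F))=R\Gamma(W_0,\O_{W_0}(-F_0))=\fm.
\]
In particular $W$ dominates $Y$.

The ideal $(x_1,\dots,x_n)^k\subset\bC[x_1,\dots,x_n]$ has a linear resolution. Let $P_\bullet$ be the minimal free resolution of the quotient, with ranks $b_l$. After twisting, it gives an exact sequence of vector bundles on $\bP^{n-1}$,
\[
0\to\O^{b_n}\to\O(1)^{b_{n-1}}\to\cdots\to\O(n-1)^{b_1}\to\O(n+k-1)\to0.
\]
Delete the term $\O^{b_n}$ and place $\O(n+k-1)$ in degree zero. Pull the result back by the maps that the generators of $J$ define. We obtain complexes
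\[
\mathcal P_Y\simeq\O_Y^{b_n}[n-1],\qquad\mathcal P_W\simeq\O_W^{b_n}[n-1].
\]
An element $g\in\overline{J^{n+k-1}}$ is a section of the degree zero term of $\mathcal P_Y$. It therefore has a class in $\bH^0(Y,\mathcal P_Y)=H^{n-1}(Y,\O_Y)^{b_n}$. By hypothesis, its class in $\bH^0(W,\mathcal P_W)$ is zero.

Let $P'$ be the complex of free $R$-modules obtained from $P_\bullet$ by substituting the generators of $J$ for the variables and deleting $P_n$. Every term of $\mathcal P_W$ is a sum of positive powers of $L\subseteq\O_W(-F)$. So $\mathcal P_W$ is a subcomplex of $P'\otimes\O_W(-F)$. Hence the class of $g$ vanishes in
\[
\bH^0\bigl(W,P'\otimes\O_W(-F)\bigr)=H^0(P'\otimes\fm)=\fm/\fm J^k.
\]
The last equality uses $n\geq2$, which ensures that $P_1$ was not deleted.
\end{proof}

The fibers of $Y$ have dimension at most $n-1$. So the only classes that can obstruct the containment are those coming from the top cohomology of a fiber. We construct a singularity whose cohomology never arises in this way. Call a $j$-form \emph{decomposable} if at a general point it is a wedge product of $j$ one-forms.

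\begin{lemma}\label{Fivefold}
There is a smooth complex projective fivefold $V$ with $H^3(V,\O_V)\neq0$ on which no nonzero holomorphic form of positive degree is decomposable.
\end{lemma}
\begin{proof}
Let $\zeta$ be a primitive cube root of unity. Let $A$ be the smooth quartic surface
\[
x_0^3x_1+x_1^4+x_2^4+x_3^4=0.
\]
The automorphism $\tau:x_0\mapsto\zeta x_0$ multiplies the holomorphic two-form $\sigma$ of $A$ by $\zeta$. Let $C$ be an elliptic curve with an automorphism $\iota$ of order three that multiplies its one-form $\theta$ by $\zeta^{-1}$. Let $\Gamma$ be the group acting on $A\times A\times C$ that is generated by $(\tau,\tau,\iota)$ and the exchange of the first two factors. Let $V$ be a projective resolution of the quotient.

The holomorphic forms invariant under the exchange have the basis
\[
1,\quad\theta,\quad\sigma_1+\sigma_2,\quad\theta\wedge(\sigma_1+\sigma_2),\quad\sigma_1\wedge\sigma_2,\quad\theta\wedge\sigma_1\wedge\sigma_2.
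\]
The automorphism $(\tau,\tau,\iota)$ multiplies these by $1,\zeta^{-1},\zeta,1,\zeta^2,\zeta$. So the $\Gamma$-invariant forms of positive degree are the multiples of $\phi=\theta\wedge(\sigma_1+\sigma_2)$. Quotient singularities are rational, so Hodge symmetry gives
\[
H^3(V,\O_V)=H^3(A\times A\times C,\O)^\Gamma\neq0.
\]

Every nonzero holomorphic form of positive degree on $V$ pulls back to a nonzero multiple of $\phi$. A decomposable three-form on a five-dimensional space contracts to zero with some nonzero vector. The form $\phi$ does not, because $\sigma_1+\sigma_2$ is nondegenerate.
\end{proof}

\begin{theorem}\label{Counterexample}
There is a six-dimensional normal isolated complex singularity, with local ring $R$, such that $R$ is not Cohen-Macaulay and
\[
\overline{J^{n+k-1}}\subseteq J^k
\]
for all $k\geq1$ and every ideal $J\subseteq R$ generated by $n$ elements. In particular, the Brian\c{c}on-Skoda containments do not imply rational singularities.
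\end{theorem}
\begin{proof}
Let $V$ be as in Lemma \ref{Fivefold}. Choose a very ample line bundle $H$ with $H^j(V,H^m)=0$ for all $j,m\geq1$. Let $R$ be the local ring at the vertex of the cone $\Spec\bigoplus_{m\geq0}H^0(V,H^m)$. It is normal of dimension six, with an isolated singularity. Since $H^4_\fm(R)$ contains $H^3(V,\O_V)\neq0$, it is not Cohen-Macaulay.

The cone is resolved by the total space of $H^{-1}$, with exceptional divisor $V$. Let $W_0$ be the corresponding resolution of $\Spec R$. Our choice of $H$ gives $R\Gamma(W_0,\O_{W_0}(-V))=\fm$. Hence $R$ is Du Bois by \cite[4.2]{Sch}, and $H^j(W_0,\O_{W_0})\cong H^j(V,\O_V)$ for $j\geq1$.

The containment is clear if $J$ is $0$ or $R$, and it follows from normality if $n=1$. In the remaining cases we check the hypothesis of Proposition \ref{SharpBS}. Use the resolution $W\to W_0$ from its proof. The strict transform $V'\subset W$ of $V$ is smooth and birational to $V$. So restriction $H^{n-1}(W,\O_W)\to H^{n-1}(V',\O_{V'})$ is an isomorphism, and it suffices to show that
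\begin{equation}\label{Zero}
H^{n-1}(Y,\O_Y)\longrightarrow H^{n-1}(V',\O_{V'})
\end{equation}
is zero.

This map factors through $H^{n-1}(B,\O_B)$, where $B$ is the image of $V'$ in $Y$. The closed fiber of $Y$ is finite over $\bP^{n-1}$, so $\dim B\leq n-1$. If the inequality is strict, we are done. Otherwise, choose resolutions $B'\to B$ and $V''\to V'$ such that there is an induced morphism $V''\to B'$. Identifying $H^{n-1}(V',\O_{V'})$ with $H^{n-1}(V'',\O_{V''})$, we see that \eqref{Zero} factors through
\[
H^{n-1}(B',\O_{B'})\longrightarrow H^{n-1}(V'',\O_{V''}).
\]
The complex conjugate of this map is the pullback of holomorphic $(n-1)$-forms. Such a form has top degree on $B'$, so its pullback is decomposable. Holomorphic forms are birational invariants, so the pullback is zero by Lemma \ref{Fivefold}.
\end{proof}

\begin{remark}
In this example $W_0$ is the blow-up of an $\fm$-primary ideal. Lemma \ref{Cech} turns a nonzero class in $H^3(W_0,\O_{W_0})$ into a bounded cocycle of degree four, on six parameters, that is not a coboundary.
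\end{remark}

\section{Further Questions}

Theorem \ref{Counterexample} shows that the intermediate degrees are needed to detect rational singularities. The example is Du Bois, so it leaves the parallel question open.

\begin{question}
Let $R$ be as in Theorem \ref{Main}, and suppose that $J_{>n}\subseteq J$ for every ideal $J$ generated by $n$ elements. Must $R$ be Du Bois?
\end{question}

The answer is yes for Cohen-Macaulay rings, by Corollary \ref{CM}. We expect it to be no in general.

By Theorem \ref{Main}, the failure of the Du Bois property is always witnessed by a single cocycle. Our construction of this cocycle passes through resolutions and gives no bound on its size.

\begin{question}
Suppose that $X\subset\mathbb A^N$ is defined by polynomials of degree at most $D$ and is not Du Bois. What is the least degree, in terms of $N$ and $D$, in which one can always find a sequence $f$ and a small cocycle that is not a coboundary?
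\end{question}

Finally, property (o) is defined in every characteristic, and $F$-pure rings have it.

\begin{question}
Does every excellent $F$-injective ring have property (o)?
\end{question}

\begin{thebibliography}{MMRS}

\bibitem[Amb]{Amb} F.~Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. \textbf{240} (2003), 214--233.

\bibitem[BM]{BM} B.~Bhatt and A.~Mathew, \emph{The arc-topology}, Duke Math. J. \textbf{170} (2021), 1899--1988.

\bibitem[Bou]{Bou} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[BS]{BS} J.~Brian\c{c}on and H.~Skoda, \emph{Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\mathbf C^n$}, C. R. Acad. Sci. Paris S\'er. A \textbf{278} (1974), 949--951.

\bibitem[DB]{DB} P.~Du~Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

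\bibitem[EHIK]{EHIK} E.~Elmanto, M.~Hoyois, R.~Iwasa and S.~Kelly, \emph{Cdh descent, cdarc descent, and Milnor excision}, Math. Ann. \textbf{379} (2021), 1011--1045.

\bibitem[Fuj]{Fuj} O.~Fujino, \emph{Foundations of the minimal model program}, MSJ Memoirs 35, Mathematical Society of Japan, 2017.

\bibitem[GV]{GV} T.~Gaffney and M.~Vitulli, \emph{Weak subintegral closure of ideals}, Adv. Math. \textbf{226} (2011), 2089--2117.

\bibitem[GM]{GM} C.~Godfrey and T.~Murayama, \emph{Pure subrings of Du Bois singularities are Du Bois singularities}, preprint, 2022.

\bibitem[Har]{Har} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[HV]{HV} E.~Hyry and O.~Villamayor, \emph{A Brian\c{c}on-Skoda theorem for isolated singularities}, J. Algebra \textbf{204} (1998), 656--665.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.

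\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem[Kov]{Kov} S.~Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar and Steenbrink}, Compositio Math. \textbf{118} (1999), 123--133.

\bibitem[KS]{KS} S.~Kov\'acs and K.~Schwede, \emph{Du Bois singularities deform}, in Minimal models and extremal rays (Kyoto, 2011), Adv. Stud. Pure Math. 70, 2016, 49--65.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LT]{LT} J.~Lipman and B.~Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c{c}on-Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem[MMRS]{MMRS} L.~Ma, P.~McDonald, R.~R.G. and K.~Schwede, \emph{The Brian\c{c}on-Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings}, preprint, 2025.

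\bibitem[Sch1]{Sch} K.~Schwede, \emph{A simple characterization of Du Bois singularities}, Compos. Math. \textbf{143} (2007), 813--828.

\bibitem[Sch2]{SchF} K.~Schwede, \emph{$F$-injective singularities are Du Bois}, Amer. J. Math. \textbf{131} (2009), 445--473.

\end{thebibliography}

\end{document}
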